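\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{{\sc Claim}}

\newcommand{\auf}{\langle}
\newcommand{\zu}{\rangle}
\newcommand{\D}{\Diamond}
\newcommand{\B}{\Box}
\newcommand{\F}{\mathfrak F}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sets}{\mathcal S}
\newcommand{\FO}{{\sf FO}}
\newcommand{\FOm}{{\sf FO}^-}
\newcommand{\MSO}{{\sf MSO}}
\newcommand{\Ctwo}{{\sf C}^2}
\newcommand{\K}{\mathbf K}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\qa}{q_{\rm acc}}
\newcommand{\qr}{q_{\rm rej}}
\newcommand{\va}[1]{{\sf #1}}

\begin{document}

\title{Two-dimensional modal logics and first-order temporal logics\\ with counting: a classification of the decidable cases}
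\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-variable first-order temporal logic is decidable over linear time, but Hampson and Kurucz showed that it becomes undecidable once domain elements can be counted up to two. Here we determine where the border lies for expressively complete languages. We consider products of two classes of Kripke frames. Each dimension carries all connectives definable in first-order logic, with or without equality, or in monadic second-order logic. Each factor is given a rank $0$, $1$, $2$ or $3$, the positive ranks being those of sets, equivalence relations and paths. For factors of positive rank that are defined by a sentence, \emph{the product is decidable iff the two ranks add up to at most $3$}. Over finite frames, it is decidable iff they add up to at most $2$.

It follows that monodic two-variable logic with counting is decidable over a definable class of frames exactly when the class can be encoded in trees of bounded height. The same rule settles all products of two graded modal logics from the modal cube. In particular, graded $\K\times\K$ is undecidable, while graded $\K\times\Sfive$ is decidable, though not over finite product frames.
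\end{abstract}

\section{Introduction}

\subsection{First-order temporal logic with counting.}

The main general source of decidable first-order temporal logics is the theorem of Hodkinson, Wolter and Zakharyaschev \cite{HWZ} on \emph{monodic} formulas, in which temporal operators apply only to subformulas with at most one free variable. Its proof duplicates domain elements, and the theorem fails in the presence of equality \cite{DFL}. Hampson and Kurucz \cite{HK} showed how little is needed for this failure. One variable, the operator `eventually' and counting to two give undecidability over all the standard classes of linear orders.

Counting is not always fatal. The one-variable fragment of the basic modal logic $\K$ with counting quantifiers is decidable \cite{Ham}, and so are the monodic two-variable fragments with counting over $\K_n$ and $\Sfive_n$ \cite{AHKMW}. The latter proofs duplicate worlds instead of elements, which is impossible when worlds can be counted too. Indeed, Kontchakov, Shkatov and Wolter \cite{KSW} obtained undecidability over finite frames with the `elsewhere' modality. These results concern particular classes of frames. They do not say which property of a class is responsible for the outcome.

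\paragraph{Our contribution}
We identify this property, for languages that have all first-order definable temporal connectives (as `since' and `until' provide over the natural numbers). Let $\CC$ be any class of frames defined by a first-order or monadic second-order sentence. Then one-variable logic with counting is decidable over $\CC$ iff $\CC$ can be encoded in trees of bounded height. For graphs, this condition is known as bounded shrub-depth. When it holds, the whole monodic two-variable fragment with counting is decidable, even with all monadic second-order connectives (Cor.~\ref{co:monodic}).

\subsection{Products of modal logics.}

One-variable temporal logics are examples of two-dimensional \emph{product} logics \cite{GS,GKWZ}, in which the second factor is a bare set. The decision problem for products has mostly been studied one family at a time. Linear time times $\Sfive$ is decidable \cite{Rey}. So is the square of the logic $\Diff$ of `elsewhere', being part of two-variable logic with counting \cite{GOR}. Linear time times $\Diff$ \cite{HK} and linear time times linear time \cite{MR,RZ} are undecidable.

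\paragraph{Our contribution}
We show that this pattern comes from a single rule, displayed in Fig.~\ref{f:results} (Theorems~\ref{t:main}, \ref{t:finite}). Among definable factors of positive rank there are exactly two obstructions to decidability. One is `paths times sets', the combination behind \cite{DFL,HK12,HK}. The other is `equivalence relations times equivalence relations', which involves no long chains at all.

\begin{figure}[h]
\begin{center}
\begin{tabular}{l||c|c|c|}
 & rank 1 & rank 2 & rank 3\\
 & (sets) & (equivalence relations, & (paths,\\
 & & trees of bounded height) & linear orders)\\
\hline\hline
rank 0 & decidable & decidable & decidable, if the monadic\\
(sets without $=$) & & & second-order theory is\\
\hline
rank 1 & decidable, also & decidable, but not & undecidable\\
 & over finite frames & over finite frames & \\
\hline
rank 2 & & undecidable & undecidable\\
\hline
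rank 3 & & & undecidable\\
\hline
\end{tabular}
\end{center}
\caption{Satisfiability over products of two definable classes. The table is symmetric, and two factors of rank $0$ also give a decidable product.}\label{f:results}
\end{figure}

The same rule governs products of \emph{graded} modal logics over the fifteen classes of the modal cube (Theorem~\ref{t:graded}). Thus the decidable logic $\K\times\K$ \cite{GS} becomes undecidable when both diamonds can count to two.

The main new ingredients are the decidability of `trees of bounded height times sets' (Theorem~\ref{t:dec}) and the second obstruction (Theorem~\ref{t:trees}). That no further cases arise rests on a theorem of Ossona de Mendez, Pilipczuk and Siebertz \cite{OPS} from structural graph theory. The row of rank $0$ is essentially the method of \cite{HWZ}. We do not classify languages with only ungraded diamonds, so the lower bounds of \cite{HK} for the single operator `eventually' are not special cases of ours.

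\paragraph{Structure}
Section~\ref{defs} defines the logics and the ranks, and restates satisfiability as a colouring problem. Section~\ref{dec} proves the decidability result, and Section~\ref{undec} the lower bounds. Section~\ref{class} derives the classifications. Section~\ref{open} lists some questions.

\section{Preliminaries}\label{defs}

\subsection{Two-dimensional logics}

A \emph{frame} $\F=\auf W,R_1,\dots,R_t\zu$ is a non-empty set with $t\ge0$ binary relations. The number $t$ is fixed within each class of frames. We write $\Sets$ for the class of \emph{sets} ($t=0$), and $\TT_d$ for the class of rooted trees of height at most $d$, with the child relation and arbitrary branching. A \emph{path} is a frame $\{0,\dots,n\}$ with the successor relation.

Let $\FOm$, $\FO$ and $\MSO$ denote first-order logic without equality, first-order logic with equality, and monadic second-order logic. A \emph{component} is a pair $\auf\CC,L\zu$, where $\CC$ is a class of frames and $L$ is one of these languages. It is \emph{definable} if $\CC$ consists of all models of some $L$-sentence, and \emph{finitely definable} if $\CC$ consists of all finite models of one. As in \cite{GHR}, a \emph{table} is an $L$-formula $\chi(x,P_1,\dots,P_n)$ with one free variable and unary predicates $P_j$.

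Given components $\auf\CC_0,L_0\zu$ and $\auf\CC_1,L_1\zu$, the formulas of their \emph{product} are
\[
\phi::=\ \ \va P\mid\neg\phi\mid\phi\land\phi\mid\auf\chi\zu_i(\phi_1,\dots,\phi_n),
\]
where $\va P$ is a propositional variable, $i\in\{0,1\}$, and $\chi$ is a table in $L_i$. A model consists of frames $\F_i\in\CC_i$, with universes $W_i$, and a valuation of the variables in $W_0\times W_1$. We put
\[
\auf u,v\zu\models\auf\chi\zu_0(\phi_1,\dots,\phi_n)\quad\mbox{iff}\quad
\F_0\models\chi(u,X_1,\dots,X_n),\ \mbox{ where }X_j=\{u':\auf u',v\zu\models\phi_j\},
\]
and symmetrically for $i=1$. The product is \emph{decidable} if its satisfiability problem is.

\paragraph{Graded modalities}
For frames with one relation, $\D_i^{\ge n}\phi$ is the connective saying that $\phi$ holds at $n$ or more successors in dimension $i$. \emph{Graded formulas} use only these connectives. We write $\D_i$ for $\D_i^{\ge1}$ and $\B_i$ for its dual. The operators $\D_i^{\le1}$, $\D_i^{=0}$ and $\D_i^{=1}$ are defined from $\D_i$ and $\D_i^{\ge2}$, and $\B_i^{\ast}\phi$ abbreviates $\phi\land\B_i\phi\land\B_i\B_i\phi$.

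\subsection{Monodic first-order logics with counting}

Let $\Ctwo$ be two-variable first-order logic with equality and the quantifiers $\exists^{\ge n}$. Its satisfiability and finite satisfiability problems are decidable \cite{GOR}. \emph{Monodic $\Ctwo$} over a class $\CC$ extends $\Ctwo$ with formulas $\auf\chi\zu(\phi_1,\dots,\phi_n)$, where $\chi$ is a table and the $\phi_j$ together have at most one free variable. A model consists of a frame in $\CC$ and a first-order structure at each of its points, all with the same domain. Tables are evaluated along the frame, with the value of the free variable kept fixed.

Over sets, every $\FO$-table is effectively equivalent to a one-variable formula with counting quantifiers. So the one-variable fragment of monodic $\Ctwo$ is the product with $\auf\Sets,\FO\zu$, up to notation.

\subsection{Transductions and ranks}

A \emph{transduction} $\tau$ consists of a number $s$, finitely many unary \emph{parameters} including $U_1,\dots,U_s$, and first-order formulas $\chi_{R,a,b}(x,y)$, for each output relation $R$ and $1\le a,b\le s$. Given a frame $\F$ and values of the parameters, its output has the universe $\{\auf w,a\zu:w\in U_a\}$, which must be non-empty. It has $\auf w,a\zu R\auf w',b\zu$ iff $\F\models\chi_{R,a,b}(w,w')$. Let $\tau(\F)$ be the set of all outputs.

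A class $\CC$ \emph{transduces} $\CC'$ if there is a $\tau$ such that every frame in $\CC'$ is isomorphic to a member of $\tau(\F)$, for some $\F\in\CC$. This relation is transitive, and every class transduces the class of its subframes. The \emph{rank} of a class is
\begin{itemize}\itemsep=0pt
\item $3$, if it transduces the class of all paths;
\item otherwise $2$, if it transduces the class of all finite equivalence relations;
\item otherwise $1$, if it transduces the class of all finite sets;
\item otherwise $0$. This means that there is a finite bound on the sizes of its frames.
\end{itemize}

Let $\auf\CC,L\zu$ be a component and $\F\in\CC$. If $L=\FOm$, let $x\approx y$ mean that $xRz\leftrightarrow yRz$ and $zRx\leftrightarrow zRy$ hold for all $z$ and all relations $R$. This is an $\FOm$-definable congruence. Otherwise let $\approx$ be equality. Put $\F^\ast=\F/{\approx}$ and $\CC^\ast=\{\F^\ast:\F\in\CC\}$. The \emph{rank of the component} is the rank of $\CC^\ast$. For example, $\auf\Sets,\FOm\zu$, which is $\Sfive$, has rank $0$.

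As $\F$ and $\F^\ast$ satisfy the same $L$-sentences, for a (finitely) definable component the class $\CC^\ast$ consists, up to isomorphism, of the members of $\CC$ in which $\approx$ is equality. So $\CC^\ast$ is (finitely) definable in $\MSO$.

\subsection{Connections with colouring problems}

A \emph{colouring problem} is a triple $\auf\Sigma,\alpha,\beta\zu$, where $\Sigma$ is a finite set of colours, and $\alpha,\beta$ are sentences about $\Sigma$-coloured frames. A \emph{solution} on $\F_0\times\F_1$ is a map $c:W_0\times W_1\to\Sigma$ such that every \emph{row} $\auf\F_0,c(\cdot,v)\zu$ satisfies $\alpha$, and every \emph{column} $\auf\F_1,c(u,\cdot)\zu$ satisfies $\beta$. In a \emph{$\Ctwo$-problem}, $\F_1$ is a set and $\beta$ is a $\Ctwo$-sentence that may contain auxiliary predicates. Each column must then have an expansion satisfying $\beta$.

\begin{proposition}\label{p:col}
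Satisfiability in the product of $\auf\CC_0,L_0\zu$ and $\auf\CC_1,L_1\zu$ is inter-reducible with solvability over $\CC_0\times\CC_1$ of colouring problems with $\alpha\in L_0$ and $\beta\in L_1$. Satisfiability of monodic $\Ctwo$ over $\CC$ is reducible to solvability of $\Ctwo$-problems over $\CC\times\Sets$. The reductions do not change the frames.
\end{proposition}

\begin{proof}
Given $\phi$, a colour consists of a bit and a truth assignment to the subformulas of $\phi$ that respects the Booleans. Let $\alpha$ say that the assignments respect the tables of dimension $0$, and that a bit is $1$ only if $\phi$ is true somewhere in the row. Let $\beta$ say that they respect the tables of dimension $1$, and that some bit is $1$. Conversely, $\alpha$, $\beta$ and `everywhere' are tables, so a formula can say that a valuation is a solution.

For a monodic sentence $\phi$, a colour records the truth values, at a given point and element, of $\phi$, of the subformulas $\auf\chi\zu(\dots)$, and of their arguments. Let $\alpha$ say that the tables are respected and that $\phi$ is true somewhere. Let $\beta$ say that $\phi$ and the arguments have their recorded values, when the subformulas $\auf\chi\zu(\dots)$ are read as unary predicates. The original predicates are auxiliary.
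\end{proof}

\begin{proposition}\label{p:trans}
Given a transduction $\tau$ and a colouring problem, one can compute a problem that is solvable on $\F\times\F_1$ iff the given one is solvable on $\F'\times\F_1$ for some $\F'\in\tau(\F)$. First-order problems, $\MSO$-problems and $\Ctwo$-problems are mapped to problems of the same kind. For the first two kinds, the dimensions can be exchanged.
\end{proposition}

\begin{proof}
The new colour of $\auf w,v\zu$ lists the parameters that hold at $w$, and an old colour for each of the $s$ copies of $w$. The new row sentence says that the output is non-empty and satisfies $\alpha$. The new column sentence says that the parameters are constant along the column, and that the $a$th old colouring satisfies $\beta$ whenever $U_a$ holds. Different $a$ use separate auxiliary predicates.
\end{proof}

The second part of the next proposition uses the quasimodel technique of \cite{HWZ}.

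\begin{proposition}\label{p:eq}
{\rm (i)} First-order colouring problems over $\CC_0^\ast\times\CC_1^\ast$ are reducible to problems over $\CC_0\times\CC_1$ with $\alpha\in L_0$, $\beta\in L_1$.

{\rm (ii)} If both components are definable, or both are finitely definable, then the latter problems are reducible to $\MSO$-problems over $\CC_0^\ast\times\CC_1^\ast$.
\end{proposition}

\begin{proof}
(i) Replace equality by $\approx$, and require colours to be constant on $\approx$-classes.

(ii) A \emph{block} is a $\Sigma$-coloured non-empty rectangle $A_0\times A_1$, where $A_i$ is a singleton if $L_i$ has equality. Its \emph{profile} is $\auf H,V\zu$, where $H$ collects the sets of colours of its rows, and $V$ those of its columns. We can compute $N$ such that every profile belongs to a block with sides of size at most $N$. This is clear if one side is a singleton. Otherwise it follows from the small model property of two-variable logic \cite{GKV}. The profiles are the new colours.

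Whether a row satisfies $\alpha$ depends only on $\F_0^\ast$, with each class labelled by the set of its colours, and this is expressed by a sentence $\alpha^\ast$. (If $L_0=\FOm$, replace a quantifier over points by one over pairs of a class and a colour occurring in it.) In a row coloured by profiles, a \emph{run} is a choice of a member of $H$ at each point such that the resulting labelling satisfies $\alpha^\ast$. The new row sentence says that at each point every member of $H$ is chosen by some run. The new column sentence is defined in the same way from $V$ and $\beta$. A solution of the old problem gives one of the new problem: colour each pair of classes by its profile.

Conversely, take a solution of the new problem. If $L_1=\FOm$, replace each point $v$ of $\F_1^\ast$ by $N$ copies for each run of the row $v$. The copies inherit the relations of $v$. Otherwise the row has exactly one run, and we keep $v$. Treat $\F_0^\ast$ in the same way. The resulting frames satisfy the defining sentences, and they are finite if $\F_0^\ast$ and $\F_1^\ast$ are.

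Each cell has now become a rectangle, whose rows and columns have sets of colours prescribed by their runs. Take a block with the profile of the cell and sides of size at most $N$. There are surjections from the rows and the columns of the rectangle onto those of the block that respect the prescribed sets. Pull the colouring back along them. Then every row and column realises its run, so we have a solution.
\end{proof}

\subsection{Counter machines}

A \emph{machine} $M$ has two counters, numbered $0$ and $1$, and finitely many states, among them distinct states $q_0$, $\qa$ and $\qr$. An \emph{instruction} $\auf q,o,q'\zu$ leads from its \emph{source} $q$ to its \emph{target} $q'$. The operation $o$ increments a counter, decrements a non-zero counter, or checks that a counter is zero. The states $\qa$ and $\qr$ have no instructions. Every other state has either a single increment, or a decrement and a zero check of the same counter. We may assume that only increments lead to $\qa$.

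The machine starts in $q_0$ with both counters zero. It \emph{accepts} if it reaches $\qa$, and \emph{rejects} if it reaches $\qr$. As such machines simulate Turing machines \cite{Min}, no decidable set contains all accepting machines and no rejecting one. We write $\Lambda$ for the set of instructions together with a symbol $\va{start}$. The \emph{state} of an instruction is its target, and the state of $\va{start}$ is $q_0$.

\section{Trees of bounded height times sets}\label{dec}

\begin{theorem}\label{t:dec}
Given $d$ and a colouring problem that is an $\MSO$-problem, or a $\Ctwo$-problem with $\alpha\in\MSO$, it is decidable whether it has a solution over $\TT_d\times\Sets$.
\end{theorem}

We prove Theorem~\ref{t:dec} by showing that both solvability and unsolvability are recursively enumerable. A finite model property is not available: by Theorem~\ref{t:dio} below, solvability on finite frames is undecidable. Instead, we show that the children of a node can be taken to be of finitely many kinds.

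The \emph{$k$-type} of a node in a coloured tree of finite height is defined recursively. It consists of the colour of the node and, for each $k$-type, the number of its children of that type, counted up to $k$. For a fixed height bound there are finitely many $k$-types, each realised by a finite tree. The following is well known for finite trees (cf.\ \cite{EGT}).

\begin{lemma}\label{l:types}
Given $d$ and an $\MSO$-sentence, one can compute $k$ such that the truth of the sentence in a coloured tree of height at most $d$ depends only on the $k$-type of the root.
\end{lemma}

\begin{proof}
Use only set variables, and treat free variables as part of the colouring. Inclusion, being a singleton, and `some point of $X$ has a child in $Y$' depend only on $2$-types. For the Booleans, take the larger $k$. Suppose $k$ works for $\psi$. Let $N$ be the number of $k$-types of coloured trees expanded by $X$, and let $k'=kN$. We show by induction on the height that if two trees have the same $k'$-type, then for every expansion of the first there is an expansion of the second with the same $k$-type. Hence $k'$ works for $\exists X\psi$.

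Treat the two roots alike, and consider their children of one $k'$-type. If there are equally many, match them and use the induction hypothesis. Otherwise there are at least $k'$ on each side. In the first tree they acquire at most $N$ different $k$-types, one of them at least $k$ times. In the second tree, give each of these types to as many children as in the first, counted up to $k$. Give the frequent type to all remaining children.
\end{proof}

In particular, an $\MSO$-sentence about coloured sets is effectively equivalent to a Boolean combination of statements $\exists^{\ge n}x\,P(x)$. So we may fix a $\Ctwo$-problem $\auf\Sigma,\alpha,\beta\zu$.

Take $k\ge1$ for $\alpha$, and let $\Gamma$ be the set of $k$-types of height at most $d$. A family of elements of $\Gamma$ \emph{fits} $\gamma\in\Gamma$ if each $\delta\in\Gamma$ occurs in it as often as $\gamma$ prescribes, counting up to $k$. The \emph{census} of a countable family is the function $\Gamma\to\omega+1$ that gives the number of occurrences of each type. A census is \emph{good} if the corresponding $\Sigma$-coloured set is non-empty and has an expansion satisfying $\beta$. Goodness is decidable, since $\Ctwo$ can prescribe finite cardinalities, and can say that a predicate is infinite by means of an injective non-surjective function.

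For a tree $T$ and a set $Z$, call $c:T\times Z\to\Gamma$ \emph{coherent} if, for all $u\in T$ and $z\in Z$, the values $c(u',z)$ at the children $u'$ of $u$ fit $c(u,z)$. Such a map assigns to the nodes in each row their $k$-types. By Lemma~\ref{l:types}, solvability of our problem is therefore expressed by a computable first-order sentence, in which the auxiliary predicates have the node as an extra argument. So unsolvability is recursively enumerable, and countable solutions suffice.

Let $G_h$ be the set of censuses of the root columns of coherent maps, on countable trees of height at most $h$ and countable sets, in which all columns have good censuses. Put $G_{-1}=\emptyset$. The problem is solvable iff some member of $G_d$ is supported on types that make $\alpha$ true. It remains to enumerate $G_d$.

Given a census $v$, let $Z$ be the disjoint union of sets $Z_\gamma$ of size $v(\gamma)$. An \emph{array for $v$ over} a set $G$ of censuses is a map $m:I\times Z\to\Gamma$, with $I$ countable and possibly empty, such that
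\begin{itemize}\itemsep=0pt
\item for each $z\in Z_\gamma$, the row $m(\cdot,z)$ fits $\gamma$;
\item for each $i\in I$, the census of the column $m(i,\cdot)$ is in $G$.
\end{itemize}

\begin{claim}\label{c:rec}
$v\in G_h$ iff $v$ is good and there is an array for $v$ over $G_{h-1}$.
\end{claim}

\begin{proof}
The columns of the children of the root form an array. Conversely, two columns with the same census differ by a bijection of their index sets. So a coherent map witnessing that the census of $m(i,\cdot)$ is in $G_{h-1}$ can be taken to have $m(i,\cdot)$ as its root column. Attach these maps to a new root, whose column has the value $\gamma$ on $Z_\gamma$.
\end{proof}

We now describe arrays by finite data. A \emph{certificate for $v$ over} $G$ has finite disjoint sets $K$ and $J$, and censuses $r_{i,\gamma}$, for $i\in K\cup J$ and $\gamma\in\Gamma$, such that
\begin{equation}\label{inG}
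\textstyle\sum_\gamma r_{i,\gamma}\in G\quad\mbox{for every }i\in K\cup J.
\end{equation}
The intended set of columns is $I'=K\cup(J\times\omega)$. We call $\auf j,n\zu$ a \emph{copy} of $j$. The column $i\in K$, or each copy of $i\in J$, is to have the census $r_{i,\gamma}$ on $Z_\gamma$.

For each finite $Z_\gamma$, the certificate contains a map $(K\cup J)\times Z_\gamma\to\Gamma$ in which column $i$ has the census $r_{i,\gamma}$. Each row must fit $\gamma$ once the columns from $J$ are repeated $\omega$ times.

For each infinite $Z_\gamma$, it contains a \emph{default} type $e_j$ with $r_{j,\gamma}(e_j)=\omega$, for every $j\in J$. A \emph{pattern} is a map $p:I'\to\Gamma$ that fits $\gamma$, has the value $e_j$ at all but finitely many copies of each $j$, and satisfies $r_{j,\gamma}(p(j,n))>0$ for all $j,n$. The certificate further contains a finite list of \emph{special} patterns and a finite non-empty set of \emph{ordinary} patterns, such that:
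\begin{enumerate}\itemsep=0pt
\item[(a)] if $i\in K$ and $r_{i,\gamma}(\delta)$ is finite, then exactly $r_{i,\gamma}(\delta)$ special patterns, and no ordinary pattern, have $\delta$ at $i$;
\item[(b)] if $i\in K$ and $r_{i,\gamma}(\delta)=\omega$, then some ordinary pattern has $\delta$ at $i$;
\item[(c)] if $j\in J$ and $r_{j,\gamma}(\delta)>0$, then some ordinary pattern has $\delta$ at a copy of $j$.
\end{enumerate}
Certificates are finite objects, and all the conditions on them except \eqref{inG} are decidable.

\begin{claim}\label{c:sound}
If there is a certificate for $v$ over $G$, then there is an array for $v$ over $G$.
\end{claim}

\begin{proof}
We fill each $I'\times Z_\gamma$ separately. For finite $Z_\gamma$, use the given map. For infinite $Z_\gamma$, add rows one at a time. Permuting the copies of each $j$ turns a pattern into a pattern. Call a copy \emph{fresh} if all its entries so far are the default. At every stage, all but finitely many copies are fresh.

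First add the special patterns, each permuted so that its non-default entries at copies fall on fresh copies. By (a), this meets all finite requirements for the columns in $K$.

Then go through a list of all pairs $\auf i,\delta\zu\in I'\times\Gamma$ in which every pair occurs infinitely often. Suppose column $i$ has fewer entries $\delta$ than required. By (b) or (c), we can add an ordinary pattern, permuted so that it has $\delta$ at $i$ and its other non-default entries at copies fall on fresh copies. If column $i$ needs no further $\delta$, add any ordinary pattern, again using fresh copies. (If $I'$ is empty, add $\omega$ ordinary patterns.)

No finite requirement is ever exceeded. For columns in $K$ this holds by (a). A default type is required $\omega$ times. A fresh copy receives one non-default entry, whose type is required at least once. Any later non-default entry in that copy is added only because it is still needed. In the limit there are $\omega$ rows, all fitting $\gamma$, and every column has its prescribed census.
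\end{proof}

\begin{claim}\label{c:complete}
If there is an array for $v$ over $G$, then there is a certificate for $v$ over $G$.
\end{claim}

\begin{proof}
Let $r_{i,\gamma}$ be the census of column $i$ on $Z_\gamma$. Call columns $i,i'$ \emph{alike} if they agree on every finite $Z_\gamma$ and, for all $\gamma$ and $\delta$, the numbers $r_{i,\gamma}(\delta)$ and $r_{i',\gamma}(\delta)$ are both zero, both finite and positive, or both infinite. This equivalence has finitely many classes. Let $K$ be the union of its finite classes, and let $J$ contain one representative of each infinite class. Then \eqref{inG} holds. For finite $Z_\gamma$, restrict the array to $K\cup J$. Repeating the columns from $J$ gives each row its original census.

Let $Z_\gamma$ be infinite. Call $\delta$ \emph{free} if $\gamma$ prescribes at least $k$ occurrences of it, and \emph{bound} otherwise. Every row in $Z_\gamma$ has fewer than $k|\Gamma|$ bound entries.

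For $j\in J$, there is a free $\delta$ with $r_{j,\gamma}(\delta)=\omega$. Otherwise every column alike to $j$ would have only finitely many free entries in $Z_\gamma$. Then $k|\Gamma|$ such columns would all have bound entries in a common row, which is impossible. Choose such a $\delta$ as $e_j$.

Each row $z\in Z_\gamma$ yields a pattern $p_z$, as follows. Keep its entries on $K$. Outside $K$, select all its bound entries, and finitely many free entries, enough for each free type to be kept at least $k$ times in all. Put the selected entries on distinct copies of the representatives of their columns, and put defaults on all other copies. As defaults are free, $p_z$ fits $\gamma$. Its values at copies have positive $r_{j,\gamma}$ by the definition of `alike'.

Call $z$ \emph{special} if $r_{i,\gamma}(m(i,z))$ is finite for some $i\in K$. There are finitely many special rows, and their patterns form the special list. Every ordinary pattern will agree on $K$ with a non-special row, so (a) holds. Start with $p_z$ for any non-special $z$, and add further ordinary patterns as follows.

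For (b), if $r_{i,\gamma}(\delta)=\omega$ then some non-special row $z$ has $\delta$ at $i$, and we add $p_z$. For (c), let $r_{j,\gamma}(\delta)>0$. If $\delta$ is free, take $p_z$ for any non-special $z$, and change its value at one copy of $j$ from $e_j$ to $\delta$. The result still fits $\gamma$. If $\delta$ is bound, each of the infinitely many columns alike to $j$ contains $\delta$ in $Z_\gamma$, while the special rows contain only finitely many bound entries. So some non-special row $z$ has $\delta$ in such a column, and $p_z$ retains this entry.
\end{proof}

By Claims~\ref{c:rec}--\ref{c:complete}, an enumeration of $G_{h-1}$ effectively yields one of $G_h$. Hence solvability is recursively enumerable, and Theorem~\ref{t:dec} follows.

\section{Undecidable products}\label{undec}

All graded formulas in this section count only up to two. A propositional variable is \emph{$i$-rigid} if its truth value at a pair depends only on the $i$th coordinate. We write $\ib$ for $1-i$. In a product of trees of height at most $2$, the variable $\va P$ is $i$-rigid iff
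\[
\B_i^\ast\bigl((\va P\to\B_\ib^\ast\va P)\land(\neg\va P\to\B_\ib^\ast\neg\va P)\bigr)
\]
holds at the pair of roots. We say that a formula \emph{holds on} two trees if it is true at the pair of roots under some valuation.

\subsection{Two trees of height two}

\begin{theorem}\label{t:trees}
Given a machine $M$, one can compute a graded formula $\phi_M$, of modal depth at most $2$ in each dimension, with the following properties. If $M$ accepts, then $\phi_M$ holds on two finite trees of height at most $2$. If $M$ rejects, then it holds on no two trees of height at most $2$.
\end{theorem}

We prove Theorem~\ref{t:trees} by representing a configuration as a child of a root, and its counters as sets of children of this node. Consecutive configurations lie in different trees, so the product lets us compare their counters. Pratt-Hartmann \cite{PH} stores counters in the sizes of equivalence classes in a similar way, for $\Ctwo$ with two equivalence relations.

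For $i=0,1$, take $i$-rigid variables $\va S_q^i$ for the states and $\va C_0^i,\va C_1^i$ for the counters, and take one further variable $\va M$. For $e,e'\in\{0,1\}$, let $\va{Match}_j^i(e,e')$ be the conjunction of
\begin{align*}
&\B_i\bigl(\va C_j^i\to\D_\ib^{\le1}(\va C_j^\ib\land\va M)\bigr),
&&\D_i^{=e}\bigl(\va C_j^i\land\neg\D_\ib(\va C_j^\ib\land\va M)\bigr),\\
&\B_\ib\bigl(\va C_j^\ib\to\D_i^{\le1}(\va C_j^i\land\va M)\bigr),
&&\D_\ib^{=e'}\bigl(\va C_j^\ib\land\neg\D_i(\va C_j^i\land\va M)\bigr).
\end{align*}
Consider a pair made of a node $u$ in tree $i$ and a node $u'$ in tree $\ib$. There the formula says that $\va M$ is a partial matching between the $\va C_j^i$-children of $u$ and the $\va C_j^\ib$-children of $u'$, leaving $e$ and $e'$ of them unmatched, respectively. So if $u$ has $n<\omega$ such children, then $n\ge e$ and $u'$ has $n-e+e'$ of them. For an operation $o$ on counter $j$, put
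\[
\va{Do}_o^i:=\ \ \va{Match}_{1-j}^i(0,0)\land
\begin{cases}
\va{Match}_j^i(0,1),&\mbox{if $o$ is an increment},\\
\va{Match}_j^i(1,0),&\mbox{if $o$ is a decrement},\\
\va{Match}_j^i(0,0)\land\B_i\neg\va C_j^i,&\mbox{if $o$ is a zero check}.
\end{cases}
\]
Let $\phi_M$ be the conjunction of the rigidity formulas and
\begin{align}
&\D_0(\va S_{q_0}^0\land\B_0\bot),\label{init}\\
&\B_i\Bigl(\va S_q^i\to\bigvee_{\auf q,o,q'\zu\in\Lambda}\D_\ib(\va S_{q'}^\ib\land\va{Do}_o^i)\Bigr),\qquad\mbox{for $i=0,1$ and $q\ne\qa$.}\label{step}
\end{align}

Suppose $\phi_M$ holds. By \eqref{init}, \eqref{step} and induction on $n$, the $n$th configuration of $M$ is represented by a child of the root in tree $n\bmod2$. Indeed, the instruction provided by \eqref{step} is enabled, and so it is the one that $M$ executes. For $q=\qr$ the disjunction in \eqref{step} is empty. Hence $M$ does not reject.

Conversely, suppose $M$ accepts. Put a node $u_n$ for its $n$th configuration below the root of tree $n\bmod 2$, with one child for each unit of each counter. Let $\va M$ hold on suitable matchings between the children of $u_n$ and those of $u_{n+1}$. Different $n$ concern different pairs of nodes, so these choices do not interfere, and $\phi_M$ holds. This proves Theorem~\ref{t:trees}.

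\subsection{Finite trees times finite sets}

\begin{theorem}\label{t:dio}
Given a Diophantine equation, one can compute a graded formula, of modal depth at most $2$ in each dimension, with the following properties. If the equation has a solution in natural numbers, then the formula holds on two finite trees of heights at most $2$ and $1$. Otherwise it holds on no two finite trees of height at most $2$.
\end{theorem}

Solvability of such equations is undecidable \cite{Mat}. They were used for first-order modal logics over finite `elsewhere' frames in \cite{KSW}, and our reduction follows the same idea.

Rewrite the equation as a system of equations $x_a=1$, \ $x_a=x_b+x_c$ with $b\ne c$, and $x_a=x_b\cdot x_c$. Take $1$-rigid variables $\va Z_a$, and require them to mark disjoint sets of children of the second root. The size of $\va Z_a$ stands for $x_a$. Put
\[
\va{Bij}(\va A,\va B,\va M):=\ \ \B_0\bigl(\va A\to\D_1^{=1}(\va B\land\va M)\bigr)\land\B_1\bigl(\va B\to\D_0^{=1}(\va A\land\va M)\bigr).
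\]
Each equation has its own $0$-rigid variable $\va E$ and its own variables $\va M,\va M',\va M''$. We express $x_a=1$ by $\D_1^{=1}\va Z_a$, and $x_a=x_b+x_c$ by $\va{Bij}(\va E,\va Z_a,\va M)\land\va{Bij}(\va E,\va Z_b\lor\va Z_c,\va M')$. We express $x_a=x_b\cdot x_c$ by the conjunction of
\begin{align}
&\va{Bij}(\va E,\va Z_b,\va M)\land\B_0\bigl(\va E\to\va{Bij}(\top,\va Z_c,\va M')\bigr),\label{mult1}\\
&\B_0\bigl(\va E\to\B_0\D_1^{=1}(\va Z_a\land\va M'')\bigr)\land
\B_1\bigl(\va Z_a\to\D_0^{=1}(\va E\land\D_0\va M'')\land\B_0(\va E\to\D_0^{\le1}\va M'')\bigr).\label{mult2}
\end{align}
By \eqref{mult1}, the first root has $x_b$ children marked by $\va E$, each with $x_c$ children. By \eqref{mult2}, $\va M''$ is a bijection between all these grandchildren and $\va Z_a$. So a finite model gives a solution. Conversely, from a solution we build a model by using separate $\va E$-nodes for each equation. This proves Theorem~\ref{t:dio}.

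\subsection{Paths times sets}

The next result is a form of the arguments in \cite{DFL,HK12} that applies to arbitrary classes.

\begin{theorem}\label{t:path}
Given a machine $M$, one can compute a first-order colouring problem with the following properties. If $M$ accepts, then it is solvable on a path and a finite set. If $M$ rejects, then it is solvable on no pair of frames.
\end{theorem}

\begin{proof}
A colour consists of a label in $\Lambda$ and bits $\va{old}_j,\va{new}_j$, for $j=0,1$. The column sentence says that the label is constant. If the label is an instruction, the sentence also says that the set marked by $\va{new}_j$ arises from the set marked by $\va{old}_j$ as the instruction demands. That is, one element is added, one is removed, or nothing changes, and for a zero check the set in question is empty.

The row sentence says the following. Some point is labelled $\va{start}$, and the bits $\va{new}_j$ are $0$ at all such points. No point has the state $\qr$, and each point whose state is not $\qa$ has a successor. Whenever $wRw'$, the label of $w'$ is an instruction whose source is the state of $w$, and $\va{old}_j$ at $w'$ equals $\va{new}_j$ at $w$.

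In any solution, the states and the sizes of the $\va{new}_j$-sets along successors of a $\va{start}$-point follow the run of $M$. So $M$ does not reject. An accepting run gives a solution on a path with one point for each configuration, and a set larger than all counter values.
\end{proof}

\subsection{Graded modalities over transitive frames}

\begin{theorem}\label{t:trans}
Given a machine $M$, one can compute a graded formula $\psi_M$ with the following properties. If $M$ accepts, then $\psi_M$ is satisfiable in the product of a finite reflexive linear order and a finite frame with the universal relation. If $M$ rejects, then it is satisfiable in no product whose first frame is transitive.
\end{theorem}

We prove Theorem~\ref{t:trans} by using the second dimension to force a linear chain in the first. As in \cite{HK}, the run proceeds backward, and each counter is coded by two flags that never change back.

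Treat the members of $\Lambda$ as variables. Let $\va{St}_q$ be the disjunction of the labels with state $q$, and $\va{From}_q$ that of the instructions with source $q$. Take further variables $\va S$, $\va N$, $\va A_j$ and $\va B_j$, and put $\va{New}(\va P):=\va P\land\neg\D_0^{\ge2}\va P$. For an instruction $\iota$, let $\va{Ex}_\iota$ be the conjunction, over $j=0,1$, of $\D_1^{=a}\va{New}(\va A_j)\land\D_1^{=b}\va{New}(\va B_j)$. Here $a=1$ if $\iota$ increments counter $j$, $b=1$ if it decrements it, and they are $0$ otherwise. For a zero check of counter $j$, add the conjunct $\B_1(\va A_j\to\va B_j)$. Let $\psi_M$ be the conjunction of
\begin{align}
&\B_0\Bigl(\mbox{exactly one $\lambda\in\Lambda$ holds}\land\neg\va{St}_{\qr}\land\bigwedge_{\lambda\in\Lambda}\bigl((\lambda\to\B_1\lambda)\land(\neg\lambda\to\B_1\neg\lambda)\bigr)\Bigr),\label{t1}\\
&\D_0^{=1}\va{start}\land\B_0\D_0\va{start}\land\B_0\bigl(\va{start}\to\B_1(\neg\va A_0\land\neg\va A_1)\bigr),\label{t2}\\
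&\B_0(\neg\va{St}_{\qa}\to\D_1\va S),\label{t3}\\
&\B_1\Bigl(\D_0\va S\to\D_0^{=1}\va S\land\D_0^{=1}\va N\land\bigwedge_q\bigl(\D_0(\va S\land\va{St}_q)\to\D_0(\va N\land\va{From}_q)\bigr)\Bigr),\label{t4}\\
&\B_1\B_0\bigl((\va N\to\D_0\va S\land\D_0\va N)\land(\va S\to\neg\D_0\va N)\land(\neg\va S\land\D_0\va S\to\D_0\va N)\bigr),\label{t5}\\
&\B_1\B_0\bigwedge_j\bigl((\D_0\va A_j\to\va A_j)\land(\D_0\va B_j\to\va B_j)\land(\va B_j\to\va A_j)\bigr),\label{t6}\\
&\B_0\bigwedge_\iota(\iota\to\va{Ex}_\iota).\label{t7}
\end{align}

Suppose $\psi_M$ is true at $\auf r_0,r_1\zu$, and the first relation is transitive. Let $U$ and $Z$ be the sets of successors of $r_0$ and $r_1$. Then $U$ is closed under successors. By \eqref{t1}, each point of $U$ has a label, and hence a state. Let $w_0$ be the unique $\va{start}$-point of $U$.

If the state of $w_n$ is not $\qa$, then \eqref{t3}--\eqref{t5} give a reflexive point $w_{n+1}\in U$ such that:
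\begin{itemize}\itemsep=0pt
\item $w_{n+1}$ sees $w_n$, but $w_n$ does not see $w_{n+1}$;
\item every point of $U$ other than $w_n$ that sees $w_n$ also sees $w_{n+1}$;
\item the label of $w_{n+1}$ is an instruction whose source is the state of $w_n$.
\end{itemize}

\begin{claim}\label{c:chain}
If $w_{n+1}$ is defined, then the successors of $w_n$ are exactly the distinct points $w_0,\dots,w_n$.
\end{claim}

\begin{proof}
By \eqref{t2}, every point of $U$ sees $w_0$. By induction, every point of $U-\{w_0,\dots,w_n\}$ sees $w_{n+1}$. Such a point cannot be a successor of $w_n$, by transitivity. The first item above, transitivity and the reflexivity of $w_n$ give the rest.
\end{proof}

Suppose $M$ rejects. We show by induction that $w_n$ represents its $n$th configuration, where counter $j$ is the number of $z\in Z$ with $\auf w_n,z\zu\models\va A_j\land\neg\va B_j$. For $n=0$, use \eqref{t2}.

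For the step, the state of $w_{n+1}$ is not $\qa$, as otherwise the only instruction at the state of $w_n$ would make $M$ accept. So Claim~\ref{c:chain} applies to $w_{n+1}$. By \eqref{t6}, for each flag $\va P$ the formula $\va{New}(\va P)$ holds at $\auf w_{n+1},z\zu$ iff $\va P$ is true there and false at $\auf w_n,z\zu$. By \eqref{t6} and \eqref{t7}, the instruction at $w_{n+1}$ is therefore enabled and executed correctly. Eventually we reach the state $\qr$, contrary to \eqref{t1}.

Conversely, suppose $M$ accepts after $m$ steps. Take $\auf\{0,\dots,m\},\ge\zu$ and the universal relation on $\{0,\dots,m\}$. Label $0$ by $\va{start}$, and $n>0$ by the $n$th instruction executed. For $z<m$, make $\va S$ true at $\auf z,z\zu$ and $\va N$ at $\auf z+1,z\zu$. If the $n$th instruction increments counter $j$, make $\va A_j$ true in row $n-1$ from $n$ onwards. If it decrements it, make $\va B_j$ true from $n$ onwards in one of the rows counted at $n-1$. Then $\psi_M$ is true at $\auf m,0\zu$. This proves Theorem~\ref{t:trans}.

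\section{The classification}\label{class}

\subsection{Products of arbitrary classes}

\begin{theorem}\label{t:main}
Take two components, of ranks $r_0$ and $r_1$.
\begin{enumerate}\itemsep=0pt
\item[{\rm (i)}] If $r_0+r_1\ge4$, then their product is undecidable.
\item[{\rm (ii)}] Suppose that $r_0+r_1\le3$ and both components are definable. If one of them has rank $3$, suppose also that the $\MSO$-theory of its class is decidable. Then their product is decidable.
\end{enumerate}
In particular, the product of two definable components of positive rank is decidable iff $r_0+r_1\le3$.
\end{theorem}

\begin{theorem}\label{t:finite}
The product of two finitely definable components of positive rank is decidable iff both have rank $1$.
\end{theorem}

\begin{corollary}\label{co:monodic}
For an $\MSO$-definable class $\CC$ of frames, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[{\rm (i)}] $\CC$ does not transduce the class of all paths;
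\item[{\rm (ii)}] some $\TT_d$ transduces $\CC$;
\item[{\rm (iii)}] monodic $\Ctwo$ with all $\MSO$-tables is decidable over $\CC$;
\item[{\rm (iv)}] its one-variable fragment with all $\FO$-tables is decidable over $\CC$.
\end{enumerate}
\end{corollary}

We prove these by showing that the classes of ranks at most $2$ and at most $1$ are transduced by trees and by sets, respectively. A \emph{$(d,m)$-model} of an undirected graph consists of a colouring of its vertices with $m$ colours, and of equivalence relations $E_0\supseteq\dots\supseteq E_d$, where $E_0$ is universal and $E_d$ is equality. The adjacency of distinct vertices $x,y$ must depend only on their colours and on the largest $i$ with $xE_iy$. A class of finite graphs has \emph{bounded shrub-depth} if all its members have $(d,m)$-models, for some fixed $d$ and $m$ \cite{GHNOO}.

\begin{theorem}[Ossona de Mendez, Pilipczuk and Siebertz \cite{OPS}]\label{t:ops}
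If a class of finite graphs does not transduce the class of all finite undirected paths, then it has bounded shrub-depth.
\end{theorem}

Undirected paths transduce directed ones, by colouring the vertices modulo $3$. Call a graph \emph{$s$-cellular} if it has a colouring with $s$ colours, and a partition into \emph{cells} of size at most $s$, such that the adjacency of vertices in different cells depends only on their colours. Characterisations close to the next claim appear in \cite{BNOS}; we give a direct proof.

\begin{claim}\label{c:cell}
If a class $\GG$ of finite graphs has rank at most $1$, then all its members are $s$-cellular, for some fixed $s$.
\end{claim}

\begin{proof}
By Theorem~\ref{t:ops}, the graphs in $\GG$ have $(d,m)$-models. We use induction on $d$, the case $d=0$ being trivial. For $G\in\GG$, its model prescribes an adjacency for each pair of colours on vertices that are not $E_1$-related. (Choose it arbitrarily if there are no such vertices.) Let $H$ join two distinct vertices iff their adjacency in $G$ differs from the prescribed one. Every connected component of $H$ lies within one $E_1$-class. Between different components, adjacency in $G$ depends only on the colours.

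The class $\GG$ transduces the graphs $H$, as parameters can record the colours and the prescription. So their induced paths have bounded length, and lying in the same component is first-order definable. As $\GG$ does not transduce all finite equivalence relations, there is an $n$ such that each $H$ has fewer than $n$ \emph{large} components, that is, components of size at least $n$.

The subgraphs of the graphs $G$ induced on large components have $(d-1,m)$-models, and they form a class of rank at most $1$. So they are $s'$-cellular, for some fixed $s'$. As cells of $G$, take their cells and the remaining components. Colour a vertex by its old colour and, if it lies in a large component, by the index of that component and its colour there.
\end{proof}

\begin{lemma}\label{l:struct}
{\rm (i)} A class of rank at most $2$ is transduced by some $\TT_d$.

{\rm (ii)} A class of rank at most $1$ is transduced by $\Sets$, with its finite frames arising from finite sets.
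\end{lemma}

\begin{proof}
For $\F=\auf W,R_1,\dots,R_t\zu$, let $G(\F)$ be the following graph on $W\times\{0,\dots,t+1\}$. Join $\auf w,0\zu$ to each $\auf w,a\zu$ with $a>0$. Join $\auf w,t+1\zu$ to $\auf w',a\zu$ whenever $1\le a\le t$ and $wR_aw'$. Then $\F$ and $G(\F)$ arise from each other by fixed transductions. Let $\GG$ consist of the finite induced subgraphs of the $G(\F)$, for $\F$ in the given class. The given class transduces $\GG$.

Having a $(d,m)$-model, and being $s$-cellular, both mean that a graph has an expansion satisfying a certain universal sentence. By compactness, each of these properties passes from the finite induced subgraphs of a graph to the whole graph.

(i) By Theorem~\ref{t:ops}, all $G(\F)$ have $(d,m)$-models, for fixed $d$ and $m$. Take the tree whose nodes at depth $i$ are the $E_i$-classes. Its leaves are the vertices of $G(\F)$. Adjacency is first-order definable in this tree from parameters that record the colours and the finite adjacency rule.

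(ii) By Claim~\ref{c:cell}, all $G(\F)$ are $s$-cellular, for a fixed $s$. Take the set of cells, with $s$ copies of each. Let the parameters describe the coloured graph on each cell, and the adjacency rule between colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) Up to symmetry, either $r_0=3$ and $r_1\ge1$, or $r_0=r_1=2$. In the first case, $\CC_0^\ast$ transduces all paths and $\CC_1^\ast$ all finite sets, and we take the problem of Theorem~\ref{t:path}.

In the second case, both classes transduce all finite equivalence relations. Hence they transduce all finite trees of height at most $2$: mark a singleton class as the root, and one point of each other class as the parent of the rest. By Theorem~\ref{t:trees} and Prop.~\ref{p:col}, we can compute a first-order problem saying that both frames are trees of height at most $2$, and that $\phi_M$ is true at the pair of roots.

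In either case, apply Prop.~\ref{p:trans} in both dimensions. The resulting problem is solvable over $\CC_0^\ast\times\CC_1^\ast$ if $M$ accepts, and unsolvable if $M$ rejects. So solvability is undecidable. By Props.~\ref{p:eq}(i) and~\ref{p:col}, the product is undecidable.

(ii) By Props.~\ref{p:col} and~\ref{p:eq}(ii), it suffices to decide $\MSO$-problems over $\CC_0^\ast\times\CC_1^\ast$. We may assume that $r_0\ge r_1$. If $r_0=3$, then $\CC_1^\ast$ consists of finitely many finite frames, up to isomorphism. For each of them, solvability is expressed by an $\MSO$-sentence about the first frame. So the assumption on the $\MSO$-theory applies.

Otherwise $r_0\le2$ and $r_1\le1$. Add the sentences defining $\CC_0^\ast$ and $\CC_1^\ast$ to $\alpha$ and $\beta$ as conjuncts. By Lemma~\ref{l:struct} and Prop.~\ref{p:trans}, we obtain an equivalent problem over $\TT_d\times\Sets$. Theorem~\ref{t:dec} decides it.
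\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
If one rank is $3$, use Theorem~\ref{t:main}(i). If one rank is $2$, argue as in the proof of that statement, with Theorem~\ref{t:dio} in place of Theorem~\ref{t:trees}. Here the other class transduces all finite trees of height at most $1$, and transductions of finite frames are finite.

If both ranks are $1$, the proof of Theorem~\ref{t:main}(ii) gives an equivalent $\MSO$-problem over pairs of finite sets. By Lemma~\ref{l:types}, its two sentences are Boolean combinations of counting statements. With the colours as binary predicates, solvability becomes finite satisfiability of a $\Ctwo$-sentence, which is decidable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:monodic}]
Lemma~\ref{l:struct}(i) gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), apply Prop.~\ref{p:col}, add the definition of $\CC$ to $\alpha$, and use Prop.~\ref{p:trans} and Theorem~\ref{t:dec}. The implication (iii)$\Rightarrow$(iv) is trivial. As $\auf\Sets,\FO\zu$ has positive rank, (iv)$\Rightarrow$(i) follows from Theorem~\ref{t:main}(i).
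\end{proof}

Comparing Theorem~\ref{t:dec} with Theorem~\ref{t:main}(i) also confirms the ranks named in Fig.~\ref{f:results}: the class $\Sets$ has rank $1$, and $\TT_d$ has rank $2$ for $d\ge2$.

\subsection{Products of graded modal logics}

A \emph{cube class} is the class of all frames $\auf W,R\zu$ that have some chosen subset of the properties serial, reflexive, symmetric, transitive and Euclidean. Give it \emph{weight}
\begin{itemize}\itemsep=0pt
\item $1$, if all its frames are Euclidean ($\mathbf{K5}$, $\mathbf{KD5}$, $\mathbf{K45}$, $\mathbf{KD45}$, $\mathbf{KB5}$, $\Sfive$);
\item $2$, if it is defined using only seriality, reflexivity and symmetry ($\K$, $\mathbf{KD}$, $\mathbf{KT}$, $\mathbf{KB}$, $\mathbf{KDB}$, $\mathbf{KTB}$);
\item $3$ otherwise ($\mathbf{K4}$, $\mathbf{KD4}$, $\mathbf{S4}$).
\end{itemize}

\begin{theorem}\label{t:graded}
Satisfiability of graded formulas over the product of two cube classes is decidable iff their weights add up to at most $3$. Satisfiability over finite product frames is decidable iff both weights are $1$. All the undecidability results hold with $\D_i$ and $\D_i^{\ge2}$ alone.
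\end{theorem}

We begin with the lower bounds. Every cube class contains all universal relations. A class of weight $3$ consists of transitive frames and contains all reflexive linear orders. So if one weight is $3$, both problems are undecidable by Theorem~\ref{t:trans}. For weight $2$ we use the following.

\begin{claim}\label{c:levels}
Given a graded formula $\phi$ of depth at most $2$ in each dimension, one can compute a graded formula $\phi'$, with the same grades or grade $1$, such that:
\begin{enumerate}\itemsep=0pt
\item[{\rm (i)}] if $\phi'$ is satisfiable in a product of (finite) frames, then $\phi$ holds on two (finite) trees of height at most $2$;
\item[{\rm (ii)}] if $\phi$ holds on two such trees, then $\phi'$ is satisfiable in the product of any frames obtained from them by adding edges, none of which goes from a depth $a$ to the depth $a+1$.
\end{enumerate}
\end{claim}

\begin{proof}
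Take fresh variables $\va L_a^i$, for $i=0,1$ and $a=1,2$. Replace each occurrence of $\D_i^{\ge n}\psi$ that lies in the scope of $a$ other modalities of dimension $i$ by $\D_i^{\ge n}(\va L_{a+1}^i\land\psi)$. Add the conjuncts
\[
\B_0^\ast\B_1^\ast\bigl((\va L_a^i\to\B_\ib\va L_a^i)\land(\neg\va L_a^i\to\B_\ib\neg\va L_a^i)\bigr).
\]
For (ii), let $\va L_a^i$ mark depth $a$ in tree $i$. For (i), let $\phi'$ be true at $\auf r_0,r_1\zu$. Within two steps of these points, $\va L_a^i$ depends only on the $i$th coordinate. Let tree $i$ consist of the walks of length at most $2$ from $r_i$ whose $a$th point after $r_i$ is marked by $\va L_a^i$. Pull the valuation back along the endpoint maps. By induction, an occurrence under $a$ modalities of dimension $0$ and $b$ of dimension $1$ is true at a pair of walks of lengths $a$ and $b$ iff its translation is true at their endpoints.
\end{proof}

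A class of weight $2$ contains the reflexive symmetric closure of every tree. This closure satisfies the condition in (ii), and so does the universal relation on a tree of height at most $1$. Hence Theorem~\ref{t:trees} gives undecidability when both weights are $2$. Theorem~\ref{t:dio} gives undecidability over finite frames when one weight is $2$.

We turn to the upper bounds. Graded formulas are invariant under passing to generated subframes of the factors. A point-generated Euclidean frame consists of its root and a possibly empty cluster $X$, of which the root sees a subset $Y$. So $xRy$ iff $y\in X$ and either $x\in X$ or $y\in Y$. Such frames arise from sets by one transduction, and finite ones from finite sets.

Next, let $\F=\auf W,R\zu$ lie in a class of weight $2$, and let a formula of modal depth at most $d$ be true at $\auf w_0,v\zu$. Consider the tree of all walks $w_0R\dots Rw_n$ with $n\le d$, $w_{a+1}\ne w_a$ and $w_{a+2}\ne w_a$. Let a walk see its one-step extensions. Let it also see its parent if $w_nRw_{n-1}$, and itself if $w_nRw_n$ or $n=d$. This frame is serial, reflexive or symmetric whenever $\F$ is.

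For $n<d$, the endpoint map is a bijection from the successors of a walk onto those of $w_n$. So, with the valuation pulled back, formulas of depth at most $d-n$ keep their truth values at walks of length $n$. The new frame arises from a member of $\TT_d$ by a fixed transduction, with two parameters for the loops and the backward edges.

Suppose now that the weights add up to at most $3$. Translate the formula into a colouring problem, add the first-order definitions of the two classes, and apply Prop.~\ref{p:trans}. We obtain an equivalent problem over $\TT_d\times\Sets$, for a computable $d$, and Theorem~\ref{t:dec} decides it. If both weights are $1$, finite satisfiability reduces in the same way to a problem over pairs of finite sets. It is decidable as in the proof of Theorem~\ref{t:finite}. This completes the proof of Theorem~\ref{t:graded}.

\section{Open problems}\label{open}

For definable factors of positive rank, undecidability always comes from one of two sources: paths against sets, or equivalence relations against equivalence relations. The following questions are not answered by our proofs.
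\begin{enumerate}
\item What is the complexity of graded $\K\times\Sfive$? The algorithm of Section~\ref{dec} runs two enumerations in parallel and gives no bound.
\item Does Theorem~\ref{t:main} hold for frames with relations of higher arity? The restriction to binary relations matters only for Lemma~\ref{l:struct}.
\item For ranks $3$ and $0$ we assumed a decidable $\MSO$-theory. This is necessary when the factor of rank $3$ has all $\MSO$-tables. What is the exact condition when it has only first-order tables?
\item Is there a comparable invariant for a class of frames together with an arbitrary finite set of connectives? Theorem~\ref{t:graded} shows that it would have to take the connectives into account: the class of all frames has rank $3$, but with graded modalities it behaves as a class of rank $2$.
\end{enumerate}

\begin{thebibliography}{99}\itemsep=0pt\small

\bibitem{AHKMW} A.~Artale, C.~Hampson, R.~Kontchakov, A.~Mazzullo and F.~Wolter. Decidability in first-order modal logic with non-rigid constants and definite descriptions. arXiv:2509.08165, 2025.

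\bibitem{BNOS} S.~Braunfeld, J.~Ne\v set\v ril, P.~Ossona de Mendez and S.~Siebertz. On first-order transductions of classes of graphs. \emph{Logical Methods in Computer Science} 21, 2025.

\bibitem{DFL} A.~Degtyarev, M.~Fisher and A.~Lisitsa. Equality and monodic first-order temporal logic. \emph{Studia Logica} 72:147--156, 2002.

\bibitem{EGT} M.~Elberfeld, M.~Grohe and T.~Tantau. Where first-order and monadic second-order logic coincide. \emph{ACM Trans.\ Comput.\ Logic} 17(4), 2016.

\bibitem{GHR} D.~Gabbay, I.~Hodkinson and M.~Reynolds. \emph{Temporal Logic: Mathematical Foundations and Computational Aspects}, vol.~1. Oxford University Press, 1994.

\bibitem{GKWZ} D.~Gabbay, A.~Kurucz, F.~Wolter and M.~Zakharyaschev. \emph{Many-Dimensional Modal Logics: Theory and Applications}. Elsevier, 2003.

\bibitem{GS} D.~Gabbay and V.~Shehtman. Products of modal logics, part~1. \emph{Logic J.\ IGPL} 6:73--146, 1998.

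\bibitem{GHNOO} R.~Ganian, P.~Hlin\v en\'y, J.~Ne\v set\v ril, J.~Obdr\v z\'alek and P.~Ossona de Mendez. Shrub-depth: capturing height of dense graphs. \emph{Logical Methods in Computer Science} 15(1), 2019.

\bibitem{GKV} E.~Gr\"adel, P.~Kolaitis and M.~Vardi. On the decision problem for two-variable first-order logic. \emph{Bull.\ Symbolic Logic} 3:53--69, 1997.

\bibitem{GOR} E.~Gr\"adel, M.~Otto and E.~Rosen. Two-variable logic with counting is decidable. In \emph{Proc.\ LICS}, 306--317, 1997.

\bibitem{Ham} C.~Hampson. Decidable fragments of first-order modal logics with counting quantifiers over varying domains. arXiv:1812.06341, 2018.

\bibitem{HK12} C.~Hampson and A.~Kurucz. On modal products with the logic of `elsewhere'. In \emph{Advances in Modal Logic} 9, 2012.

\bibitem{HK} C.~Hampson and A.~Kurucz. Undecidable propositional bimodal logics and one-variable first-order linear temporal logics with counting. \emph{ACM Trans.\ Comput.\ Logic} 16(3), 2015. arXiv:1407.1386.

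\bibitem{HWZ} I.~Hodkinson, F.~Wolter and M.~Zakharyaschev. Decidable fragments of first-order temporal logics. \emph{Ann.\ Pure Appl.\ Logic} 106:85--134, 2000.

\bibitem{KSW} R.~Kontchakov, D.~Shkatov and F.~Wolter. Fusions of one-variable first-order modal logics. arXiv:2603.04512, 2026.

\bibitem{MR} M.~Marx and M.~Reynolds. Undecidability of compass logic. \emph{J.\ Logic Comput.} 9:897--914, 1999.

\bibitem{Mat} Yu.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{Min} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{OPS} P.~Ossona de Mendez, M.~Pilipczuk and S.~Siebertz. Transducing paths in graph classes with unbounded shrubdepth. \emph{European J.\ Combin.} 123, 2025.

\bibitem{PH} I.~Pratt-Hartmann. The two-variable fragment with counting and equivalence. \emph{Math.\ Logic Quarterly} 61:474--515, 2015.

\bibitem{Rey} M.~Reynolds. A decidable temporal logic of parallelism. \emph{Notre Dame J.\ Formal Logic} 38:419--436, 1997.

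\bibitem{RZ} M.~Reynolds and M.~Zakharyaschev. On the products of linear modal logics. \emph{J.\ Logic Comput.} 11:909--931, 2001.

\end{thebibliography}

\end{document}
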